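\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title[Isolated progressions of length 4]{Isolated progressions of length 4 in finite field geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite field with $q$ elements. Call a subset of $F^n$ \emph{homogeneous} if its affine symmetries act transitively on it. The question of whether sets with no progression of length $4$ are exponentially small reduces to the case of homogeneous sets.

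For length $3$, the polynomial method shows that three homogeneous sets of density $e^{-o(n)}$ which support one progression must support exponentially many. We show that this fails for length $4$: there are four homogeneous sets of density
\[ \exp(-O(n^{1/3}\log n)) \]
which support exactly one progression. More generally, we determine all systems of linear forms which have isolated solutions of this kind. The construction also gives corner-free subsets of $(F^n)^k$ of density $q^{-n/2^{k-1}-o(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a fixed finite field with $q$ elements. When $\operatorname{char}(F) \geq k$, write $r_k(F^n)$ for the size of the largest subset of $F^n$ containing no progression $x, x+h, \dots, x+(k-1)h$ with $h \neq 0$. Ellenberg and Gijswijt \cite{eg}, using the polynomial method of Croot, Lev and Pach \cite{clp}, proved that $r_3(F^n) \leq (q-c)^n$ for some $c = c(q) > 0$. For length $4$, Green and Tao \cite{gt1,gt1a} proved that $r_4(F^n) \ll q^n n^{-c}$. Quasipolynomial bounds for progressions of every length in the integers have recently been announced \cite{openai}. It remains an open problem to decide whether
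\begin{equation}\label{conj}
r_4(F^n) \leq (q-c)^n .
\end{equation}
The slice rank argument does not apply, because the relevant tensor has full slice rank \cite{kl}. On the other hand, Karam \cite{karam} has proved an exponential bound for progressions of length $4$ in $(\Z/4\Z)^n$.

Say that a non-empty set $B \subseteq F^n$ is \emph{homogeneous} if the invertible affine maps which preserve $B$ act transitively on $B$. It suffices to prove \eqref{conj} for homogeneous sets (Lemma \ref{reduce}). For such sets, the polynomial method proves a strong form of the theorem on $r_3$. If $B_0,B_1,B_2$ are \emph{any} three homogeneous sets of density $e^{-o(n)}$, and if $B_0 \times B_1 \times B_2$ contains one progression, then it contains $q^{n/2 - o(n)}$ of them. The three sets need not be related to one another in any way.

It is natural to hope for a statement of the same kind for length $4$. Our main theorem is that there is none.

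\begin{theorem}\label{main}
For every $n \geq 1$ there are homogeneous sets $B, B' \subseteq F^n$, both containing $0$, with
\[ |B| = |B'| \geq q^n \exp(-C n^{1/3} \log 2n), \]
such that the conditions
\[ x,\ x+h \in B, \qquad x+2h,\ x+3h \in B' \]
imply $x = h = 0$. The constant $C$ depends only on $q$.
\end{theorem}

\noindent\textit{Remark.} Without homogeneity this would be trivial, since one could start from dense sets supporting no progression and add a few points. Here every point of $B$ looks exactly like $0$, and the same is true of $B'$.

The proof applies to other linear configurations, and it locates the threshold exactly. A \emph{system} is a tuple $\Psi = (\psi_1,\dots,\psi_k)$ of non-zero linear forms on $F^t$. Each form also defines a map $(F^n)^t \to F^n$, and we put
\[ T_\Psi(B_1,\dots,B_k) := |\{ u \in (F^n)^t : \psi_j(u) \in B_j \text{ for all } j \}|. \]

\begin{theorem}\label{dichotomy}
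Let $\Psi$ be a system and let $n \geq 1$.
\begin{enumerate}
\item[(i)] Suppose that $\Psi$ contains two disjoint bases of $(F^t)^*$. Then there are homogeneous sets $B_1,\dots,B_k \subseteq F^n$ of density at least $\exp(-Cn^{1/3}\log 2n)$ with $T_\Psi(B_1,\dots,B_k) = 1$.
\item[(ii)] Suppose that it does not. If $B_1,\dots,B_k \subseteq F^n$ are homogeneous sets of density at least $\delta$, then $T_\Psi(B_1,\dots,B_k)$ is either zero or at least
\[ q^{\,n/2 - k\sqrt{n\log(2/\delta)}}. \]
\end{enumerate}
\end{theorem}

Part (ii) is a routine application of the polynomial method. It uses the dimension count of \cite{eg}; see \cite{ellenberg,gijswijt} for related arguments. The new part is (i). It shows that whenever the degree count behind (ii) fails, even by being an equality, the conclusion is false for actual sets. Progressions of length $4$ are such a case of equality.

The sets we construct also have an application to the multidimensional Szemer\'edi theorem. A \emph{corner} in $(F^n)^k$ consists of a point $x = (x_1,\dots,x_k)$ together with the $k$ points obtained by adding a fixed non-zero $h \in F^n$ to one of its entries.

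\begin{theorem}\label{corners}
For all $k,n \geq 1$, the space $(F^n)^k$ can be partitioned into at most
\[ q^{n/2^{k-1}} \exp(Cn^{1/3}\log 2n) \]
sets containing no corner. The constant $C$ depends only on $q$.
\end{theorem}

For $q = 2$ a bound of this kind is due to Ada, Chattopadhyay, Fawzi and Nguyen \cite{acfn}. The point of Theorem \ref{corners} is that the exponent halves with each new dimension over every finite field.

These results fall short of settling \eqref{conj}, and they give no new bound for $r_4(F^n)$, since the sets $B$ and $B'$ are different. What they rule out is any four-term counting theorem in which each set is first cleaned of a few exceptional points without reference to the other sets (Corollary \ref{cleaning}). For three terms the polynomial method provides just such a theorem.

Let us describe the construction. Each of $B,B'$ is a product of Hamming slices, but in its own system of affine coordinates. We order the elements of $F$ and give every coordinate a \emph{time}. The slice to which a coordinate belongs is indexed by the sum of its time and the rank of its value at $0$. Thus the set itself reveals the times only up to a bounded error, and this allows it to be large. If a point of the set agrees with $0$ in all coordinates of time less than $\tau$, then the slice conditions force a one-sided inequality on each coordinate of time $\tau$. We arrange these coordinates in pairs, so that two inequalities combine to give one linear equation. In this way $B$ determines half of the variables at time $\tau$ and $B'$ determines the other half, after which the argument can be repeated at time $\tau+1$.

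The use of fixed letter frequencies to force equalities, one letter after another, goes back to Salem and Spencer \cite{ss}. Fixed frequencies also underlie the construction of Kleinberg, Sawin and Speyer \cite{kss}, which shows that the polynomial method is sharp for three-coloured progressions of length $3$. A long range of labels which absorbs a bounded shift at small cost appears in the Ruzsa--Szemer\'edi graphs of \cite{flnrrs}.

\section{General notation}

Throughout, $F$ is an arbitrary finite field with $q$ elements, and $V = F^n$ unless stated otherwise. The letter $C$ and all implied constants depend only on $q$. The \emph{density} of a set $A \subseteq V$ is $|A|/|V|$. We write $y_+ := \max(y,0)$.

Every function $f : V \to F$ is given by a unique polynomial of degree at most $q-1$ in each variable, and $\deg f$ denotes the total degree of this polynomial. We have $\deg(fg) \leq \deg f + \deg g$, and composition with an affine map does not increase the degree.

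Suppose that $F$ has characteristic $p$. Identify $F$ with $\mathbb{F}_p^e$ as an additive group, and read the coordinates of an element as the digits of an integer in base $p$. This gives a bijection
\[ \rho : F \to \{0,1,\dots,q-1\}, \]
which we call the \emph{rank}. If $\omega \in F$ is the element all of whose digits are $p-1$, then
\begin{equation}\label{reflect}
\rho(0) = 0 \qquad \text{and} \qquad \rho(\omega - a) = q-1-\rho(a) \quad \text{for all } a \in F.
\end{equation}

\section{Homogeneous sets}

A \emph{slice} in $F^m$ is the set of all rearrangements of a given word. Slices are homogeneous, as are single points and the whole space. A product of homogeneous sets is homogeneous, and so is the image of a homogeneous set under an affine isomorphism.

The following standard observation was used in the introduction.

\begin{lemma}[Reduction to homogeneous sets]\label{reduce}
Let $\operatorname{char}(F) \geq k$. Suppose that every homogeneous subset of $F^n$ with no non-trivial progression of length $k$ has size $O(\beta^n)$. Then $r_k(F^n) \leq \beta^n$ for all $n$.
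\end{lemma}

\begin{proof}
Let $A \subseteq F^n$ be progression-free, with $|A| = a \geq 1$. Let $B \subseteq A^{am}$ consist of the tuples in which every element of $A$ appears exactly $m$ times. This is a progression-free homogeneous subset of $F^{amn}$, and $|B| = a^{am - o(m)}$ as $m \to \infty$. Hence $a \leq \beta^n$.
\end{proof}

We shall need to know that a nearly balanced slice is large.

\begin{lemma}[Density of a slice]\label{slice}
Let $w \in F^S$, where $S \geq 1$, and let $N_r$ be the number of entries of $w$ of rank $r$. Then the slice containing $w$ has density at least
\[ (S+1)^{-q} \exp\Big( - \frac{q}{S} \sum_{r=0}^{q-1} \big(N_r - \tfrac{S}{q}\big)^2 \Big). \]
\end{lemma}

\begin{proof}
By the usual estimate for the size of a type class \cite[Theorem 11.1.3]{ct}, the density is at least
\[ (S+1)^{-q}\exp\Big(-\sum_r N_r \log (qN_r/S)\Big), \]
with the convention $0 \log 0 = 0$. Since $\log y \leq y-1$, the sum is at most
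\[ \sum_r N_r \Big(\frac{qN_r}{S} - 1\Big) = \frac{q}{S}\sum_r \big(N_r - \tfrac{S}{q}\big)^2. \qedhere \]
\end{proof}

\section{The polynomial method}\label{poly-sec}

In this section we prove Theorem \ref{dichotomy}(ii), in a form which applies to arbitrary sets.

\begin{definition}[Exceptional points]
Let $A \subseteq V$ and $\lambda \geq 0$. We write $X_\lambda(A)$ for the set of $x \in A$ such that $f(x) = 0$ whenever $f : V \to F$ is supported on $A$ and $\deg f \leq (q-1)(n/2+\lambda)$.
\end{definition}

\begin{lemma}[Exceptional points are rare]\label{rare}
We have $|X_\lambda(A)| \leq e^{-2\lambda^2/n} q^n$.
\end{lemma}

\begin{proof}
Let $M$ be the number of reduced monomials of degree greater than $(q-1)(n/2+\lambda)$. By Hoeffding's inequality, $M \leq e^{-2\lambda^2/n}q^n$. The functions $f$ in the definition form a vector space of dimension at least $|A| - M$. All of them are supported on $A \setminus X_\lambda(A)$, so $|X_\lambda(A)| \leq M$.
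\end{proof}

We quote two classical results. The first follows from the formula for the minimum distance of a Reed--Muller code \cite{klp}: a non-zero function $F^m \to F$ of degree at most $D$ is non-zero at no fewer than $q^{m - D/(q-1)}$ points. The second is Edmonds' base packing theorem \cite{edmonds}: vectors $\psi_1,\dots,\psi_k$ in a space of dimension $t$ contain two disjoint bases if and only if
\begin{equation}\label{packing}
k - |J| \geq 2\big(t - \dim \operatorname{span}(\psi_j : j \in J)\big) \quad \text{for every } J \subseteq \{1,\dots,k\}.
\end{equation}

\begin{proposition}[One solution gives many]\label{many}
Let $\Psi$ be a system which does not contain two disjoint bases of $(F^t)^*$, and let $A_1,\dots,A_k \subseteq V$. Suppose that there is some $u \in V^t$ with $\psi_j(u) \in A_j \setminus X_\lambda(A_j)$ for all $j$. Then
\[ T_\Psi(A_1,\dots,A_k) \geq q^{n/2 - k\lambda}. \]
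\end{proposition}

\begin{proof}
Choose $J$ for which \eqref{packing} fails. Let $U \subseteq F^t$ be the common kernel of the forms $\psi_j$ with $j \in J$, and put $d := \dim U$. Then $k - |J| \leq 2d-1$. We regard $V \otimes U$ as a subspace of $V^t$ of dimension $dn$.

For each $j \notin J$, choose $f_j$ supported on $A_j$ with $\deg f_j \leq (q-1)(n/2+\lambda)$ and $f_j(\psi_j(u)) \neq 0$. Define
\[ P(v) := \prod_{j \notin J} f_j(\psi_j(u+v)) \qquad (v \in V \otimes U). \]
Then $P(0) \neq 0$, and $\deg P \leq (q-1)(dn - n/2 + k\lambda)$. Hence $P$ is non-zero at $q^{n/2-k\lambda}$ points at least. If $P(v) \neq 0$ then $\psi_j(u+v) \in A_j$ for $j \notin J$, while for $j \in J$ we have $\psi_j(u+v) = \psi_j(u) \in A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}\textup{(ii)}]
Take $\lambda := \sqrt{n\log(2/\delta)}$. Lemma \ref{rare} gives $|X_\lambda(B_j)| < |B_j|$. The set $X_\lambda(B_j)$ is preserved by every affine symmetry of $B_j$, so by homogeneity it is empty. Now apply Proposition \ref{many}.
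\end{proof}

\section{Layered spaces}\label{layer-sec}

We now state the main step of the paper, and show that it implies Theorem \ref{main} and Theorem \ref{dichotomy}(i).

\begin{definition}[Layerings]
A \emph{layering} of $V$ is a direct sum decomposition
\[ V = \bigoplus_{\tau \in \Z} \big(V_\tau^0 \oplus V_\tau^1\big). \]
We write $x_\tau^\eps$ for the component of $x$ in $V_\tau^\eps$. The \emph{leading layer} of a non-zero vector $x$ is the least $\tau$ for which $(x_\tau^0,x_\tau^1) \neq (0,0)$. For $\eps \in \{0,1\}$, a set $B \subseteq V$ is \emph{$\eps$-rigid} if $0 \in B$ and if $x_\tau^\eps = 0$ whenever $x \in B$ is non-zero with leading layer $\tau$.
\end{definition}

\begin{proposition}[Large rigid sets]\label{rigid}
For every $n \geq 1$ there are a layering of $F^n$ with $\sum_\tau \dim V_\tau^0 \geq n/2$, and homogeneous sets $B^0, B^1 \subseteq F^n$, such that $B^\eps$ is $\eps$-rigid and
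\[ |B^0| = |B^1| \geq q^n \exp(-Cn^{1/3}\log 2n). \]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dichotomy}\textup{(i)} assuming Proposition \ref{rigid}]
Let $I_0, I_1$ be disjoint sets of indices such that $(\psi_j)_{j \in I_\eps}$ is a basis of $(F^t)^*$ for $\eps = 0,1$. Put $B_j := B^\eps$ for $j \in I_\eps$, and $B_j := V$ for all other $j$. Then $u = 0$ is a solution.

Suppose that $u = (u_1,\dots,u_t)$ is a non-zero solution, and let $\tau$ be the first layer in which some $u_i$ has a non-zero component. Every $\psi_j(u)$ vanishes in the layers before $\tau$. By rigidity,
\[ \psi_j\big( (u_1)_\tau^\eps, \dots, (u_t)_\tau^\eps \big) = \psi_j(u)_\tau^\eps = 0 \qquad \text{for all } j \in I_\eps. \]
These forms are a basis, so $(u_i)_\tau^\eps = 0$ for every $i$. This holds for both values of $\eps$, contrary to the choice of $\tau$. Theorem \ref{dichotomy}(i) follows.

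For Theorem \ref{main}, apply this argument to the bases $\{x, x+h\}$ and $\{x+2h, x+3h\}$, and take $B := B^0$ and $B' := B^1$.
\end{proof}

\section{Construction of the rigid sets}\label{construct-sec}

Let $L \geq 1$ be an integer, and define
\[ m_\tau := q\,(L - |\tau|)_+^2 \quad (\tau \in \Z), \qquad n_L := 2\sum_\tau m_\tau = \tfrac{2}{3}q(2L^3+L). \]
In this section we take $n = n_L$. Name the coordinates of $V$ as $x^\eps_{\tau,i}$, where $\eps \in \{0,1\}$, $\tau \in \Z$ and $1 \leq i \leq m_\tau$. Let $V_\tau^\eps$ be the coordinate subspace belonging to the given $\eps$ and $\tau$. This is a layering with $\sum_\tau \dim V^0_\tau = n/2$.

Fix $\eps \in \{0,1\}$. Let $\alpha_1,\alpha_2,\dots$ be a sequence of period $q$ which runs through the elements of $F$. For each $\tau$ and each $i$ with $1 \leq i \leq \max(m_\tau,m_{\tau-1})$ we define one or two affine functions $V \to F$, which we call \emph{features of time $\tau$}.
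\begin{enumerate}
\item[(a)] If $i \leq \min(m_\tau,m_{\tau-1})$, we take the pair
\[ \alpha_i + x^\eps_{\tau,i} \qquad \text{and} \qquad \omega - \alpha_i - x^\eps_{\tau,i} + x^{1-\eps}_{\tau-1,i}. \]
\item[(b)] If $m_{\tau-1} < i \leq m_\tau$, we take $x^\eps_{\tau,i}$.
\item[(c)] If $m_\tau < i \leq m_{\tau-1}$, we take $x^{1-\eps}_{\tau-1,i}$.
\end{enumerate}
Every coordinate of $V$ is used for exactly one choice of $(\tau,i)$, and the features for that choice determine the coordinates which they use. The features therefore form a system of affine coordinates on $V$.

Write $\tau(\phi)$ for the time of a feature $\phi$, and define its \emph{label} to be
\[ \ell(\phi) := \tau(\phi) + \rho(\phi(0)). \]
Let $B^\eps$ be the set of all $x \in V$ such that, for every $\ell$, the word $(\phi(x))_{\ell(\phi) = \ell}$ is a rearrangement of the word $(\phi(0))_{\ell(\phi) = \ell}$. In the coordinates given by the features, $B^\eps$ is a product of slices. It is therefore homogeneous, and it contains $0$.

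\begin{lemma}[Rigidity]\label{is-rigid}
The set $B^\eps$ is $\eps$-rigid.
\end{lemma}

\begin{proof}
Let $x \in B^\eps$ be non-zero, with leading layer $\tau$. Define the \emph{apparent time} of a feature $\phi$ to be
\[ \tau_x(\phi) := \ell(\phi) - \rho(\phi(x)). \]
By the definition of $B^\eps$, the list of apparent times is a rearrangement of the list of times.

A feature of time less than $\tau$ involves only the layers before $\tau$. It takes the same value at $x$ as at $0$, so its apparent time equals its time. These features account for all the entries of the list which are less than $\tau$, and hence every other feature has apparent time at least $\tau$. In particular,
\begin{equation}\label{one-sided}
\rho(\phi(x)) \leq \rho(\phi(0)) \qquad \text{whenever } \tau(\phi) = \tau.
\end{equation}

Let $1 \leq i \leq m_\tau$ and write $a := x^\eps_{\tau,i}$. In case (b), the inequality \eqref{one-sided} says that $\rho(a) \leq 0$, so $a = 0$. In case (a) we have $x^{1-\eps}_{\tau-1,i} = 0$, and \eqref{one-sided} gives
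\[ \rho(\alpha_i + a) \leq \rho(\alpha_i) \qquad \text{and} \qquad \rho(\omega - \alpha_i - a) \leq \rho(\omega - \alpha_i). \]
By \eqref{reflect}, the second inequality is the reverse of the first. Hence $\rho(\alpha_i+a) = \rho(\alpha_i)$, and again $a = 0$. Thus $x^\eps_\tau = 0$.
\end{proof}

\section{The size of the rigid sets}\label{size-sec}

We keep the notation of \S\ref{construct-sec}. The profile $m_\tau$ was chosen to vary slowly enough that every slice is nearly balanced.

\begin{lemma}[Density]\label{is-large}
The sets $B^0$ and $B^1$ have the same size, and their density is at least $\exp(-O(L\log 2L))$.
\end{lemma}

\begin{proof}
Let $N(\tau,r)$ be the number of features $\phi$ of time $\tau$ with $\rho(\phi(0)) = r$. Since $\min(m_\tau,m_{\tau-1})$ is a multiple of $q$, the values at $0$ of the features of type (a) are equidistributed in $F$. The other features vanish at $0$. Hence
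\begin{equation}\label{count}
N(\tau,r) = \frac{2}{q}\min(m_\tau,m_{\tau-1}) + 1_{r=0}\,|m_\tau - m_{\tau-1}|.
\end{equation}
The slice with label $\ell$ has $N_r := N(\ell - r,r)$ entries of rank $r$. These numbers do not depend on $\eps$, so $|B^0| = |B^1|$.

Fix a label $\ell$ for which $S := \sum_r N_r$ is non-zero, and put $y := (L-|\ell|)_+$. If $|\tau - \ell| \leq q$ then $m_\tau = qy^2 + O(y+1)$. By \eqref{count},
\[ N_r = 2y^2 + O(y+1) \qquad \text{for } 0 \leq r \leq q-1. \]
It follows that
\[ \sum_r \big(N_r - \tfrac{S}{q}\big)^2 \ll (y+1)^2 \ll S. \]
The last step holds because $S \geq qy^2$ when $y$ exceeds a suitable constant, and $S \geq 1$ in any case. Since $S \ll L^2$, Lemma \ref{slice} shows that this slice has density at least $\exp(-O(\log 2L))$.

All times lie in $(-L,L]$, so at most $2L+q$ labels occur. Multiplying the densities of the slices completes the proof.
\end{proof}

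\begin{proof}[Proof of Proposition \ref{rigid}]
Since $n_L \geq L^3$, Lemmas \ref{is-rigid} and \ref{is-large} prove the proposition when $n = n_L$.

For general $n$, put $n_0 := 0$. Subtracting from $n$ the largest $n_L$ which does not exceed it leaves a remainder of size $O(n^{2/3})$. Doing this three times, we obtain
\[ n = n_{L_1} + n_{L_2} + n_{L_3} + n', \qquad 0 \leq n' \ll n^{8/27}. \]
Decompose $F^n$ into four factors accordingly. On each of the first three which is non-zero, use the layering and the sets already constructed. Make the fourth factor a single space $V_\tau^0$, and take both sets there to be $\{0\}$. Renumber the layers so that those of each factor precede those of the next, and let $B^\eps$ be the product of the sets in the factors.

The leading layer of a non-zero vector lies in the first factor in which the vector is non-zero, so $B^\eps$ is $\eps$-rigid. It is homogeneous, and $\sum_\tau \dim V_\tau^0 \geq n/2$. Finally, $B^0$ and $B^1$ have the same density, which is at least
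\[ q^{-n'}\exp(-O(n^{1/3}\log 2n)) \geq \exp(-Cn^{1/3}\log 2n). \qedhere \]
\end{proof}

\noindent\textit{Remark.} The proof of Theorem \ref{main} uses only the additive structure of $F$ and the identities \eqref{reflect}. It therefore works without change over $\Z/4\Z$, where the exponential bound for a single set is true \cite{karam}. For this reason Theorem \ref{main} should not be taken as evidence against \eqref{conj}.

\section{Exceptional sets and corners}\label{app-sec}

Take $\lambda = n/12$ in Lemma \ref{rare} and Proposition \ref{many}. We find that one may discard at most $e^{-n/72}q^n$ points from every set $A \subseteq F^n$, once and for all, with the following effect. Whenever three sets support a progression of length $3$ none of whose terms was discarded, they support at least $q^{n/4}$ progressions. For length $4$ no such rule exists, even if we allow many more points to be discarded and ask for only one further progression.

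\begin{corollary}[No cleaning rule for length 4]\label{cleaning}
Let $\delta$ be the density of the sets in Theorem \ref{main}. Suppose that to every $A \subseteq V$ and every $j \in \{0,1,2,3\}$ there is assigned a set $X_j(A)$ of density less than $\delta/4$. Then there are sets $A_0,A_1,A_2,A_3 \subseteq V$ such that exactly one pair $(x,h)$ satisfies $x+jh \in A_j$ for all $j$, and this pair satisfies $x + jh \notin X_j(A_j)$ for all $j$.
\end{corollary}

\begin{proof}
Put $B_0 = B_1 := B$ and $B_2 = B_3 := B'$. Choose $g \in \mathrm{GL}(V)$ and $x,h \in V$ uniformly and independently at random. Define $\gamma_j(v) := gv + x + jh$ and $A_j := \gamma_j(B_j)$. A quadruple $(\gamma_j(v_j))_j$ is a progression if and only if $(v_j)_j$ is one. Hence $(x+jh)_j = (\gamma_j(0))_j$ is the only progression in $A_0 \times A_1 \times A_2 \times A_3$.

Each $\gamma_j$ is uniformly distributed on the affine group. Replacing it by $\gamma_j \circ \sigma$, where $\sigma$ is a symmetry of $B_j$, changes neither its distribution nor the set $A_j$. By homogeneity, the probability that $\gamma_j(b) \in X_j(A_j)$ is therefore the same for all $b \in B_j$. Averaging over $b$ shows that this probability is less than $1/4$. Taking $b = 0$ and summing over $j$, we see that with positive probability no term of the progression is exceptional.
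\end{proof}

We turn to corners, for which only one of the two rigid sets is needed.

\begin{lemma}[Isolating subspaces of half the dimension]\label{isolate}
There is a colouring $\kappa$ of $F^n$ with at most $\exp(Cn^{1/3}\log 2n)$ colours which has the following property. For every $y \in F^n$ there is a subspace $H_y$ of dimension at least $n/2$ such that $y$ is the only point of $y + H_y$ with colour $\kappa(y)$.
\end{lemma}

\begin{proof}
Take the layering and the set $B^0$ from Proposition \ref{rigid}, and let $\delta$ be the density of $B^0$. The subspace $H := \bigoplus_\tau V_\tau^0$ has dimension at least $n/2$, and rigidity implies that $H \cap B^0 = \{0\}$. By homogeneity, every point of every translate of $B^0$ lies on an affine subspace of dimension $\dim H$ which meets that translate nowhere else.

A collection of $\lceil \delta^{-1}(n\log q + 1) \rceil$ independent random translates of $B^0$ misses a given point with probability less than $q^{-n}$. Hence some such collection covers $F^n$. Colour each point by the first translate which contains it.
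\end{proof}

\noindent\textit{Remark.} The fraction $1/2$ cannot be improved with $e^{o(n)}$ colours. Indeed, let $A$ be the largest colour class. By Lemma \ref{rare} there is a point $y \in A \setminus X_\lambda(A)$ for some $\lambda = o(n)$. The bound for Reed--Muller codes, applied on $y + H_y$, then gives $\dim H_y \leq n/2 + \lambda$.

\begin{proof}[Proof of Theorem \ref{corners}]
Let $K_k(n)$ be the least number of colours in a colouring of $(F^n)^k$ with no monochromatic corner. Then $K_1(n) = q^n$ and $K_k(0) = 1$. We claim that
\begin{equation}\label{recursion}
K_k(n) \leq \exp(Cn^{1/3}\log 2n)\, K_{k-1}(\lfloor n/2 \rfloor) \qquad (k \geq 2,\ n \geq 1).
\end{equation}
The theorem follows by iteration, because $\sum_{i \geq 0} (n/2^i)^{1/3} \ll n^{1/3}$.

Take $\kappa$ and $H_y$ from Lemma \ref{isolate}. For each $y$, choose a linear map $\pi_y : F^n \to F^{\lfloor n/2\rfloor}$ with kernel $H_y$. Let $\chi$ be an optimal colouring of $(F^{\lfloor n/2 \rfloor})^{k-1}$, and give the point $(x_1,\dots,x_{k-1},y)$ the colour
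\[ \big(\kappa(y),\ \chi(\pi_y x_1,\dots,\pi_y x_{k-1})\big). \]
Suppose that the corner with base point $(x_1,\dots,x_{k-1},y)$ and difference $h$ is monochromatic. Consider the $k$ points of the corner whose last entry is $y$. If $\pi_y h$ were non-zero, their projections would form a corner monochromatic under $\chi$. Hence $h \in H_y$. The remaining point of the corner shows that $\kappa(y+h) = \kappa(y)$, and so $h = 0$ by Lemma \ref{isolate}. This contradiction proves \eqref{recursion}.
\end{proof}

\end{document}
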